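# Large deviations for nonconventional sums of dependent processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviation principle for $\frac1N\sum_{n\le N}F(X_n,X_{2n},\dots,X_{\ell n})$ for every $\ell$ and every asymptotically decoupled stationary process. This includes Markov chains satisfying the strong Doeblin condition and one-dimensional Gibbs measures. Among stationary processes, the result was previously known only for i.i.d. sequences. For $\psi$-mixing processes we allow arbitrary nonconstant polynomial times. For Markov chains the free energy is analytic near the origin, but it can have corners, even when $\ell=2$. For the symmetric two-state chain we find the exact threshold for a corner at zero field: the flip probability must be less than $1/3$.

## 1. Introduction

Let $(X_n)_{n\in\mathbb Z}$ be a stationary process with values in a standard Borel space $E$, and let $F:E^\ell\to\mathbb R^d$ be bounded and measurable. We study

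$$S_N=\sum_{n=1}^N F(X_{q_1(n)},\dots,X_{q_\ell(n)}),\qquad \Lambda(\lambda)=\lim_{N\to\infty}\frac1N\log\mathbb E\,e^{\lambda\cdot S_N}.$$

"LDP" means the full large deviation principle with a good rate function, at speed $N$ unless stated otherwise. A Markov chain is *strong Doeblin* if $C^{-1}\nu\le P^{n_0}(x,\cdot)\le C\nu$ for all $x$, for some $n_0$, $C$ and probability measure $\nu$.

### Previous results

Carinci, Chazottes, Giardinà and Redig [1] asked whether the LDP holds for $q_j(n)=jn$ under a Gibbs measure with exponentially decaying interaction. Their main theorem proves it for $\sum\sigma_n\sigma_{2n}$ with i.i.d. spins, and deduces a central limit theorem from the analyticity of $\Lambda$.

The strongest general results I know are those of Kifer and Varadhan [2]. They take $q_j(n)=jn$ for $j\le k$, and for $j>k$ increasing times satisfying

$$q_j(n)-q_j(n-1)\to\infty,\qquad \liminf_n\big(q_j(\gamma n)-q_{j-1}(n)\big)>0\quad\text{for all }\gamma>0.\tag{1}$$

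They prove the LDP for i.i.d. sequences with any $k$. For strong Doeblin chains and certain dynamical systems they prove it when $k=1$. They deferred the Markov case with $k>1$ to another paper, which to my knowledge has not appeared.

Hafouta [3] also records the LDP along $n,2n,\dots,\ell n$ as available only for i.i.d. sequences. For a wide class of exponentially mixing processes he proves moderate deviations at scales $a_N\sqrt N$ with $a_N=o(N^{1/6})$. Central limit theorems are known in considerable generality [4, 5].

The LDPs in [6, 7] concern models that split into independent multiplicative layers. Ban, Hu and Lin [8] determine the entropy of a shift of finite type under the additional constraint $x_nx_{2n}=0$, by cutting it into finite pieces. They leave the constraint $x_nx_{2n}x_{3n}=0$ unsolved.

### New results

Let the time set $\mathbb T$ be $\mathbb Z$ or $\mathbb R$, and put $\mathcal F_I=\sigma(X_t:t\in I)$. If $\mathbb T=\mathbb R$, we assume that $E$ is Polish and that paths are right-continuous, and we replace the sum defining $S_N$ by $\int_0^N$.

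We use a two-sided form of Pfister's asymptotic decoupling condition [9].

**(D)** There are nonnegative integers $g(m)=o(m)$ and numbers $\beta(m)=o(m)$ such that, for all $m\in\mathbb N$, $A\in\mathcal F_{[0,m]}$ and $B\in\mathcal F_{(m+g(m),\infty)}$,

$$e^{-\beta(m)}\mathbb P(A)\mathbb P(B)\le\mathbb P(A\cap B)\le e^{\beta(m)}\mathbb P(A)\mathbb P(B).$$

**Theorem 1.** *Let $(X_t)_{t\in\mathbb T}$ be stationary and satisfy* (D). *Let $q_j(t)=a_jt+b_j$ with $a_j,b_j\in\mathbb T$ and $a_j>0$. Then $\Lambda$ exists on $\mathbb R^d$, and $S_N/N$ satisfies the LDP with rate function*

$$I(x)=\sup_\lambda\big(\lambda\cdot x-\Lambda(\lambda)\big).$$

Condition (D) holds, with $g=0$, for every translation-invariant Gibbs measure of a translation-invariant, absolutely summable interaction $U$ on a finite alphabet. Indeed, changing the boundary condition changes probabilities in $[0,m]$ by a factor at most $\exp(4\sum\|U_A\|_\infty)$. The sum runs over sets $A$ meeting both $[0,m]$ and its complement, and it is $o(m)$. So Theorem 1 answers the question of [1].

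Condition (D) also holds if $X$ is *$\psi$-mixing*, that is, if

$$\psi(k)=\sup\Big\{\Big|\tfrac{\mathbb P(A\cap B)}{\mathbb P(A)\mathbb P(B)}-1\Big| : A\in\mathcal F_{(-\infty,0]},\ B\in\mathcal F_{[k,\infty)},\ \mathbb P(A)\mathbb P(B)>0\Big\}\to0 .$$

Standard examples are strong Doeblin chains, Hölder Gibbs measures on mixing shifts of finite type, and continued fraction digits. The remaining results are in discrete time.

**Theorem 2.** *If $X$ is stationary and $\psi$-mixing, the conclusion of Theorem 1 holds for arbitrary nonconstant integer-valued polynomials $q_1,\dots,q_\ell$. It also holds for the Kifer–Varadhan times, with any $k$.*

For a strong Doeblin chain started at any point, the law of $(X_t)_{t\ge n_0}$ is within a factor $C^2$ of the stationary law. Hence, for nonnegative times $q_j$, both theorems hold for every initial distribution.

**Corollary (process level).** *In the discrete-time setting of either theorem, let $E$ be compact metric and let $T$ be the shift. Then*

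$$L_N=\frac1N\sum_{n\le N}\delta_{(T^{q_1(n)}X,\dots,T^{q_\ell(n)}X)}$$

*satisfies the LDP in the weak topology, with a convex rate function.*

**Theorem 3.** *Let $X$ be a stationary strong Doeblin chain, let the $q_j$ be nonconstant integer-valued polynomials, and let $d=1$. Then $\Lambda$ is analytic near $0$. Suppose that $\Lambda''(0)>0$, $a_N\to\infty$ and $a_N=o(\sqrt N)$. Then $(S_N-\mathbb ES_N)/(a_N\sqrt N)$ satisfies the LDP at speed $a_N^2$, with rate function $x^2/(2\Lambda''(0))$.*

For i.i.d. sequences, [1] and [2] obtain the LDP from differentiability of $\Lambda$. Our last theorem shows that this approach cannot extend to all Markov chains. Let $\sigma$ be the stationary chain on $\{\pm1\}$ that changes sign with probability $p\in(0,1/2]$ at each step. By Theorem 1, applied with the times $n,2n-1,2n$, the following limit exists:

$$\Phi(\lambda,h)=\lim_{N\to\infty}\frac1N\log\mathbb E\exp\Big(\lambda\sum_{n\le N}\sigma_n\sigma_{2n}+h\sum_{n\le2N}\sigma_n\Big).$$

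**Theorem 4.**

(a) *If $p<1/3$ and $\lambda>\frac12\log\frac2{1-3p}$, then $\Phi(\lambda,\cdot)$ is not differentiable at $0$.*

(b) *If $1/3\le p\le1/2$, then $\Phi(\lambda,\cdot)$ is differentiable at $0$ for every real $\lambda$.*

(c) *There are a four-state strong Doeblin chain and a real function $F$ such that the free energy of $\sum F(X_n,X_{2n})$ is not differentiable. The corresponding rate function is finite and affine on a nondegenerate interval.*

The decomposition of $\mathbb N$ into multiplicative orbits used in [1, 2] does not give independent pieces for a dependent process, because neighbouring integers lie in different orbits. We replace orbits of points by finite multiplicative towers of long intervals. This makes $S_N$ comparable to a sum of independent vectors of finitely many types, and gives the LDP with no need for differentiability.

## 2. Two lemmas

Call two sequences $V_N,W_N$ of random vectors *$\varepsilon$-close* if, for all large $N$, all $x$ and all $r>0$,

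$$\mathbb P(|V_N-x|<r)\le e^{\varepsilon N}\,\mathbb P(|W_N-x|<r+\varepsilon),$$

and the same holds with $V$ and $W$ exchanged. This is the case if $|V_N-W_N|\le\varepsilon$, or if the two laws are within a factor $e^{\varepsilon N}$ of each other. The errors add along a chain of such comparisons.

**Lemma 5.** *Let $V_N$ be uniformly bounded. Suppose that for each $\varepsilon>0$ it is $\varepsilon$-close to a sequence satisfying the LDP with a convex rate function. Then $V_N$ satisfies the LDP. Its rate function is the Legendre transform of $\lim\frac1N\log\mathbb Ee^{N\lambda\cdot V_N}$, and this limit exists.*

*Proof.* Put

$$\underline I(x)=\sup_{r>0}\liminf_N-\tfrac1N\log\mathbb P(|V_N-x|<r),$$

and define $\overline I$ in the same way with $\limsup$. Fix $x,y$ with $\underline I(x),\underline I(y)<\infty$, and let $z=\theta x+(1-\theta)y$ with $0\le\theta\le1$.

Let $W_N$ be $\varepsilon$-close to $V_N$, with convex rate function $I_\varepsilon$. The upper bound for $W_N$ on the closed ball of radius $2\varepsilon$ about $x$ gives a point $x'$ of that ball with $I_\varepsilon(x')\le\underline I(x)+\varepsilon$. Choose $y'$ similarly, and put $z'=\theta x'+(1-\theta)y'$. Then

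$$\mathbb P(|V_N-z|<4\varepsilon)\ge e^{-\varepsilon N}\mathbb P(|W_N-z'|<\varepsilon).$$

The lower bound for $W_N$ and the convexity of $I_\varepsilon$ give

$$\limsup_N-\tfrac1N\log\mathbb P(|V_N-z|<4\varepsilon)\le\theta\underline I(x)+(1-\theta)\underline I(y)+2\varepsilon .$$

Letting $\varepsilon\to0$, we get $\overline I(z)\le\theta\underline I(x)+(1-\theta)\underline I(y)$. Taking $x=y$ shows that $\overline I=\underline I$, and the inequality then shows that this function is convex.

The weak LDP follows from [10, Theorem 4.1.11], and boundedness makes it a full LDP. Varadhan's lemma and convex duality [10, Theorem 4.5.10] give the last assertion. ∎

The next lemma is a version of the Rokhlin lemma for abelian groups (compare [11]). We need the levels of the towers to be intervals, so we prove it directly.

**Lemma 6.** *Let $A\subset(0,\infty)$ be finite and nonempty, let $\Gamma$ be the multiplicative group it generates, and let $\varepsilon>0$. There are finitely many nondegenerate compact intervals $U_s\subset(0,\infty)$ and finite nonempty sets $B_s\subset\Gamma$ with the following properties, where $C_s=AB_s$.*

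(i) *The intervals $bU_s$, indexed by pairs $(s,b)$ with $b\in B_s$, are disjoint subsets of $(0,1)$ of total length greater than $1-\varepsilon$.*

(ii) *The intervals $cU_s$, indexed by pairs $(s,c)$ with $c\in C_s$, are disjoint.*

*Proof.* The case $\Gamma=\{1\}$ is trivial. Otherwise $\Gamma$ is free abelian, with a basis $\gamma_1,\dots,\gamma_r$ whose logarithms are linearly independent over $\mathbb Q$. Fix $\delta\in(0,1/2)$ with $(5r+1)\delta<\varepsilon$.

By Kronecker's theorem, the points $(\xi\log\gamma_j)_{j\le r}$ with $\xi\ge1$ are dense modulo $\mathbb Z^r$. We can therefore find $\xi_1,\dots,\xi_r\ge1$ and an invertible real matrix $(v_{ij})$ with arbitrarily small entries such that

$$\xi_i\log\gamma_j\equiv v_{ij}\pmod 1.$$

Define a homomorphism $v:\Gamma\to\mathbb R^r$ by $v(\gamma_j)=(v_{ij})_{i\le r}$. Take the entries so small that $\|v(a/a')\|_\infty<\delta$ for all $a,a'\in A$. Since $v$ is an isomorphism onto a lattice, the set

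$$K=\{\gamma\in\Gamma:\|v(\gamma)\|_\infty<1\}$$

is finite.

Let $\phi(t)\in[0,1)^r$ be the vector of fractional parts of the numbers $\xi_i\log t$. Then $\phi(\gamma t)\equiv\phi(t)+v(\gamma)$ modulo $\mathbb Z^r$. Put

$$G=\{t\in(\delta,1):\phi(t)\in(\delta,1-\delta)^r\}.$$

This is a finite union of intervals. For $\xi\ge1$, the substitution $t=e^{-u/\xi}$ gives

$$\big|\{t\in(0,1):\operatorname{dist}(\xi\log t,\mathbb Z)\le\delta\}\big|\le\delta+\frac{2\delta}\xi\sum_{k\ge0}e^{-k/\xi}\le5\delta .$$

Hence $|G|>1-\varepsilon$.

Join $t,t'\in G$ by an edge when $at=a't'$ for some $a,a'\in A$. In that case $\phi(t)+v(t'/t)\in(0,1)^r$, so

$$\phi(t')-\phi(t)=v(t'/t)\quad\text{in }\mathbb R^r .$$

Summing along paths extends this identity to any two points of a connected component. The component of $t$ is therefore $B(t)\,t$, where $1\in B(t)\subset K$.

The set $B(t)$ is determined by which of the finitely many points $\gamma t$, $\gamma\in K$, lie in $G$. So $t\mapsto B(t)$ is a step function with finitely many steps. A point $t$ is the least point of its component exactly when $\min B(t)=1$. Up to finitely many points, the least points thus form finitely many disjoint open intervals $U_s$, on each of which $B(t)$ has a constant value $B_s$.

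Each point of $G$ is uniquely of the form $bt$, with $t$ a least point and $b\in B(t)$. This gives (i).

For (ii), suppose that $abt=a'b't'$, where $a,a'\in A$, $t\in U_s$, $b\in B_s$, $t'\in U_{s'}$ and $b'\in B_{s'}$. Then $bt$ and $b't'$ lie in the same component. Hence $t=t'$, $s=s'$ and $ab=a'b'$.

Finally, shrink each $U_s$ slightly to a compact interval. ∎

## 3. Proof of Theorem 1

The process $(X_{t+b_1},\dots,X_{t+b_\ell})_t$ also satisfies (D), so we may assume that all $b_j=0$. We may also assume $|F|\le1$. When $\mathbb T=\mathbb Z$, integrals below are with respect to counting measure.

An inequality between finite measures that holds on rectangles holds on the product $\sigma$-algebra, by the monotone class theorem. Iterating (D) from left to right therefore gives the following statement.

> (∗) Take $M$ intervals of length at most $m$, with endpoints in $\mathbb T$, separated by gaps greater than $g(m)$. The joint law of the restrictions of $X$ to these intervals is within a factor $e^{M\beta(m)}$ of the product of their laws.

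**Choice of parameters.** Fix $\varepsilon>0$ and apply Lemma 6 to $A=\{a_1,\dots,a_\ell\}$. Put $\kappa=\sum_s\#C_s\cdot|U_s|$. For a large integer $L$, let

$$m=\Big\lceil L\max_s\max C_s\Big\rceil,\qquad g'=g(m)+1,\qquad h=\lceil g'/\min A\rceil .$$

As $L\to\infty$ with the towers fixed, $g'$, $h$ and $\beta(m)$ are all $o(L)$. Fix $L$ so large that

$$\kappa h/L\le\varepsilon,\qquad\kappa\beta(m)/L\le\varepsilon,$$

and that the intervals defined below are nonempty. If $\mathbb T=\mathbb Z$, then $\Gamma\subset\mathbb Q$, and we also require $bL\in\mathbb Z$ for all $b\in\bigcup_sB_s$.

**Blocks.** Let $K_s(N)$ be the set of integers $k$ with $[kL,(k+1)L]\subset NU_s$. Then

$$N|U_s|/L-2\le\#K_s(N)\le N|U_s|/L .$$

For $k\in K_s(N)$, $b\in B_s$ and $c\in C_s$, define

$$J_{s,k,b}=[\,bkL,\ b(k+1)L-h),\qquad I_{s,k,c}=[\,ckL,\ c(k+1)L-g'),$$

$$\zeta_{s,k}=\sum_{b\in B_s}\int_{J_{s,k,b}}F(X_{a_1t},\dots,X_{a_\ell t})\,dt .$$

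By (i), the intervals $J_{s,k,b}$ are disjoint subsets of $(0,N)$. There are at most $\kappa N/L$ of them, and their total length is at least $(1-\varepsilon)N-\kappa hN/L-O(1)$. Thus, for large $N$,

$$\Big|S_N-\sum_{s,k}\zeta_{s,k}\Big|\le3\varepsilon N.\tag{2}$$

Let $Y_{s,k,c}(u)=X_{ckL+u}$, for $0\le u<cL-g'$, be the restriction of $X$ to $I_{s,k,c}$ moved to the origin. By stationarity, its law does not depend on $k$. Since $a_jh\ge g'$, the substitution $t=bkL+u$ gives

$$\zeta_{s,k}=\sum_{b\in B_s}\int_{[0,\,bL-h)}F\big(Y_{s,k,a_1b}(a_1u),\dots,Y_{s,k,a_\ell b}(a_\ell u)\big)\,du .\tag{3}$$

So $\zeta_{s,k}$ is a function of $(Y_{s,k,c})_{c\in C_s}$, and this function depends on neither $k$ nor $N$.

**Decoupling.** By (ii), the intervals $I_{s,k,c}$ are separated by gaps of at least $g'$. They have length at most $m$, and there are at most $\kappa N/L$ of them. By (∗), the joint law of all the $Y_{s,k,c}$ is within a factor $e^{\varepsilon N}$ of the product law.

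Under the product law, formula (3) defines bounded independent vectors $\tilde\zeta_{s,k}$ whose distribution depends only on $s$. Write $\tilde\zeta_s$ for a vector with that distribution, and put $W_N=\frac1N\sum_{s,k}\tilde\zeta_{s,k}$. Then

$$\frac1N\log\mathbb Ee^{N\lambda\cdot W_N}\longrightarrow\Lambda_\varepsilon(\lambda):=\sum_s\frac{|U_s|}L\log\mathbb Ee^{\lambda\cdot\tilde\zeta_s}.$$

This limit is finite and smooth on $\mathbb R^d$. By the Gärtner–Ellis theorem [10, Theorem 2.3.6], $W_N$ satisfies the LDP with a convex rate function. By (2) and the comparison of laws, $S_N/N$ is $4\varepsilon$-close to $W_N$. Lemma 5 completes the proof. ∎

The proof does not give a closed formula for $\Lambda$. For $|F|\le1$ it gives the finite-volume approximation $|\Lambda(\lambda)-\Lambda_\varepsilon(\lambda)|\le\varepsilon(1+3|\lambda|)$.

**An application.** Let $w_n$ count the words in $\{0,1\}^n$ with $x_kx_{k+1}=0$ and $x_kx_{2k}x_{3k}=0$ whenever the indices are at most $n$. This is the golden-mean case of the system left open in [8]. We show that its entropy exists as a limit.

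Apply Theorem 1 to fair coin tossing and

$$S_N=\sum_{n\le N}\Big(x_nx_{2n}x_{3n}+\sum_{i=0}^2x_{3n-i}x_{3n-i+1}\Big).$$

Each violated constraint can be repaired by changing a $1$ to a $0$, and this creates no new violation. Hence

$$\mathbb P(S_N\le\varepsilon N)\le\mathbb P(S_N=0)\sum_{i\le\varepsilon N}\binom{3N+1}i.$$

With the LDP, this gives $\frac1N\log\mathbb P(S_N=0)\to-I(0)$. Since $w_{3N+1}=2^{3N+1}\mathbb P(S_N=0)$ and $w_n$ is nondecreasing, $\frac1n\log w_n\to\log2-I(0)/3$.

## 4. Proofs of Theorem 2 and the Corollary

We reduce to Theorem 1 for an enlarged process. Replacing observations at sparse times by independent variables goes back to [2, Proposition 3.1]. Polynomials related by affine substitutions also play a special role in [5].

Call a finite family $r_1,\dots,r_K:\mathbb N\to\mathbb Z$ *sparse* if the following holds for all $R,\varepsilon>0$ and all large $M$. After deleting at most $\varepsilon M$ of the pairs $(i,m)$ with $i\le K$ and $m\le M$, the remaining values $r_i(m)$ exceed $RM$ in absolute value and are pairwise more than $R$ apart.

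Call $(q_1,\dots,q_\ell)$ *admissible* if, for some sparse family, each $q_j$ has for large $n$ one of the forms

$$m_j(n),\qquad-m_j(n),\qquad r_{i_j}(m_j(n))+c_j.\tag{4}$$

Here $m_j(n)=a_jn+b_j$, with integers $a_j\ge1$, $b_j$ and $c_j$.

**Lemma 7.** *Both classes of times in Theorem 2 are admissible.*

*Proof.* For the Kifer–Varadhan times, take the $q_j$ with $j>k$ as the family, and delete all $m\le\delta M$ for a small $\delta>0$. The first condition in (1) gives superlinear growth and separation within each sequence. The two conditions together give $q_j(\lceil\delta M\rceil)-q_{j-1}(M)\to\infty$, which separates different sequences.

Now consider polynomials. Those of degree one have one of the first two forms in (4). Call $P,\tilde P\in\mathbb Q[x]$ *equivalent* if $P(x)-\tilde P(\rho x+\beta)$ is constant for some rational $\rho>0$ and $\beta$. Choose a representative $P_i$ of each class that contains some $q_j$ of degree at least two.

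After replacing $P_i(x)$ by $P_i(x/D_0)$ for a common denominator $D_0$, we have $q_j(n)=P_{i_j}(a_jn+b_j)+c_j'$, with integers $a_j\ge1$ and $b_j$. Since $q_j(n)$ is an integer, it has the third form in (4), with $r_i=\lfloor P_i\rfloor$ and $c_j=\lceil c'_j\rceil$.

It remains to check that $(r_i)$ is sparse. Delete all $m\le\delta M$. For large $M$, the remaining values exceed $RM$ in absolute value. Two of them can be within $R$ only if they come from distinct representatives $P,\tilde P$ of the same degree $D$, with leading coefficients of the same sign. Write

$$P(x)=\alpha(x+u)^D+O(x^{D-2}),\qquad\tilde P(x)=\tilde\alpha(x+\tilde u)^D+O(x^{D-2}),$$

where $u,\tilde u\in\mathbb Q$, and let $\rho=(\alpha/\tilde\alpha)^{1/D}$. If $|P(m)-\tilde P(m')|\le R+1$ with $m,m'\in(\delta M,M]$, then

$$m'=\rho(m+u)-\tilde u+O(1/M).\tag{5}$$

If $\rho$ is irrational, equidistribution of $\rho m$ modulo $1$ shows that (5) is possible for only $o(M)$ values of $m$. Delete them.

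If $\rho$ is rational, the error in (5) is a rational number with bounded denominator, so it vanishes for large $M$. The polynomial $P(x)-\tilde P(\rho(x+u)-\tilde u)$ then has absolute value at most $R+1$ at $x=m>\delta M$. It is nonconstant, because $P$ and $\tilde P$ are inequivalent. This is impossible for large $M$. ∎

*Proof of Theorem 2.* We prove the theorem for all admissible times. Let $c\ge0$ be an integer bounding all the $|c_j|$. Take two copies $X^\pm$ of $X$, and copies $Y^i_m$ of $(X_u)_{|u|\le c}$ for $i\le K$ and $m\in\mathbb Z$, all independent. The process

$$Z_m=(X^+_m,\,X^-_{-m},\,Y^1_m,\dots,Y^K_m)$$

is stationary and $\psi$-mixing.

Define $\tilde S_N$ by replacing $X_{q_j(n)}$ in $S_N$ with

$$X^+_{m_j(n)},\qquad X^-_{-m_j(n)},\qquad\text{or}\qquad Y^{i_j}_{m_j(n)}(c_j),$$

according to the three cases in (4). Each replacement is a function of $Z_{a_jn+b_j}$, so Theorem 1 applies to $\tilde S_N$.

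Fix $\varepsilon>0$, and choose an integer $R\ge2c+2$ such that $1\pm\psi(R-2c)\in[e^{-\varepsilon},e^\varepsilon]$. Put $M=N\max_j(a_j+|b_j|)$, and delete pairs as in the definition of sparseness. From both $S_N$ and $\tilde S_N$, discard every index $n$ for which (4) fails, or some $m_j(n)<R$, or some pair $(i_j,m_j(n))$ was deleted. At most $\ell\varepsilon M+O(1)$ indices are discarded.

The remaining terms of $S_N$ depend only on the restrictions of $X$ to $[R,M]$, to $[-M,-R]$, and to the intervals $r_i(m)+[-c,c]$ for undeleted pairs $(i,m)$. For large $M$, these are at most $KM+2$ intervals at mutual distance at least $R-2c$. Their joint law is therefore within a factor $e^{\varepsilon(KM+1)}$ of the product law.

Under the product law, the remaining terms of $S_N$ have exactly the joint law of the corresponding terms of $\tilde S_N$. Hence $S_N/N$ and $\tilde S_N/N$ are $C'\varepsilon$-close, with $C'$ independent of $\varepsilon$. Apply Lemma 5. ∎

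*Proof of the Corollary.* Choose a sequence $(f_i)$ of continuous functions, each depending on finitely many coordinates, that is dense in $C((E^{\mathbb Z})^\ell)$. For each $d$, the vector $(L_N(f_i))_{i\le d}$ has the form $S_N/N$ for a process of finite windows $(X_{n+u})_{|u|\le c}$. That process inherits (D) or $\psi$-mixing. So the vector satisfies the LDP with a convex rate function.

The Dawson–Gärtner theorem [10, Theorem 4.6.1] gives the LDP for $(L_N(f_i))_{i\ge1}$ in $\mathbb R^{\mathbb N}$. Its rate function is a supremum of convex functions. The map $\nu\mapsto(\nu(f_i))_i$ is an affine homeomorphism from the probability measures onto a compact subset of $\mathbb R^{\mathbb N}$, so the LDP transfers to $L_N$. ∎

## 5. Proof of Theorem 3

We use the following case of the Kotecký–Preiss criterion [12]. Suppose finitely many "polymers" $\gamma$ have finite nonempty supports $\bar\gamma\subset\mathbb Z$ and complex weights $w(\gamma)$, and that for some $\theta>0$,

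$$\sup_t\sum_{\gamma:\,t\in\bar\gamma}|w(\gamma)|\,e^{\theta\#\bar\gamma}\le\theta.\tag{6}$$

Then the sum of $\prod w(\gamma)$ over all families of polymers with disjoint supports is nonzero.

**The expansion.** Let $\pi$ be the stationary law, and put $D_k(x,\cdot)=P^k(x,\cdot)-\pi$. By Doeblin's theorem, there are $C\ge1$ and $\theta>0$ such that $D_k(x,\cdot)$ has total variation norm at most $Ce^{-3\theta k}$ for all $x$ and $k$. For $z\in\mathbb C$, put

$$T_n=\{q_1(n),\dots,q_\ell(n)\},\qquad f_n=e^{zF(X_{q_1(n)},\dots,X_{q_\ell(n)})}-1 .$$

Then $|f_n|\le\eta:=e^{|z|\|F\|_\infty}-1$, and

$$\mathbb Ee^{zS_N}=\sum_{A\subset\{1,\dots,N\}}\mathbb E\prod_{n\in A}f_n .$$

For a given $A$, a *link* is an interval $[t,t']$ between consecutive points of $\bigcup_{n\in A}T_n$. Write the transition kernel across each link as $\pi+D_{t'-t}$ and expand. The terms are indexed by the set $B$ of links where $D$ is chosen.

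Call $(A,B)$ a *polymer* if $A\ne\emptyset$ and the sets $T_n$, $n\in A$, together with the links in $B$, form a family that is connected under intersection. Its support is the union of this family, and its weight is the corresponding term of the expansion.

The kernel $\pi$ does not depend on the starting point, so each term factorizes over its connected components. Conversely, each family of polymers with disjoint supports comes from exactly one pair $(A,B)$. Thus $\mathbb Ee^{zS_N}$ is the polymer sum in the criterion.

**Verification of (6).** Let $\|B\|$ be the total length of the links in $B$. There are at most $\ell\#A$ links, so each $A$ admits at most $2^{\ell\#A}$ choices of $B$. A polymer $\gamma=(A,B)$ satisfies

$$|w(\gamma)|\le(\eta C^\ell)^{\#A}e^{-3\theta\|B\|},\qquad\#\bar\gamma\le\ell\#A+\|B\|.$$

If $t\in\bar\gamma$, then $\operatorname{dist}(t,T_n)\le\|B\|$ for some $n\in A$.

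There is also a spanning tree $\tau$ on $A$ with $\sum_{\{i,j\}\in\tau}\operatorname{dist}(T_i,T_j)\le\|B\|$. To obtain it, join indices that share a time. For each link in $B$, add one edge between indices containing its two endpoints. Then take a spanning tree of the resulting connected graph.

Each integer belongs to at most $\Delta=\sum_j\deg q_j$ of the sets $T_n$. So both $\sum_ne^{-\theta\operatorname{dist}(t,T_n)}$ and $\sum_je^{-\theta\operatorname{dist}(T_i,T_j)}$ are at most

$$H=\ell\Delta\sum_{k\in\mathbb Z}e^{-\theta|k|}.$$

Put $u=\eta(2Ce^\theta)^\ell$. Since there are at most $4^m$ rooted plane trees with $m$ vertices, the sum in (6) is at most

$$\sum_ne^{-\theta\operatorname{dist}(t,T_n)}\sum_{A\ni n}u^{\#A}\sum_\tau\prod_{\{i,j\}\in\tau}e^{-\theta\operatorname{dist}(T_i,T_j)}\le\sum_{m\ge1}(4Hu)^m .$$

This is at most $\theta$ on a disc $|z|<\delta$ that does not depend on $N$.

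**Conclusion.** On that disc, $G_N(z)=\frac1N\log\mathbb Ee^{zS_N}$ is analytic, with $G_N(0)=0$ and $\operatorname{Re}G_N\le\delta\|F\|_\infty$. By the Borel–Carathéodory inequality, the $G_N$ are locally uniformly bounded. They converge for real $z$ by Theorem 2. Vitali's theorem then gives locally uniform convergence to an analytic extension of $\Lambda$.

For real $\lambda$ and $z_N=\lambda a_N/\sqrt N\to0$, Taylor's formula now gives

$$a_N^{-2}\log\mathbb Ee^{z_N(S_N-\mathbb ES_N)}=\frac N{a_N^2}\big(G_N(z_N)-z_NG_N'(0)\big)\longrightarrow\tfrac12\Lambda''(0)\lambda^2 .$$

The Gärtner–Ellis theorem completes the proof. ∎

## 6. Proof of Theorem 4

### A planar Ising model

Write $x=p/(1-p)=e^{-2J}$, so that $J\ge0$. Let $H_k$ be the graph with vertices $(i,u)$, for $0\le i\le k$ and $0\le u\le2^i$, drawn in the plane at $(u2^{-i},-i)$. Horizontal edges join $(i,u)$ to $(i,u+1)$ and have coupling $J$. Vertical edges join $(i,u)$ to $(i+1,2u)$ and have coupling $\lambda$.

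Pin the spins on the two sides $u=0$ and $u=2^i$ to $+1$. The pinned set is connected through the top edge. Let $M$ be the sum of the free spins. Write $Z_k(\lambda,h)$ and $\langle\cdot\rangle_{k,\lambda,h}$ for the Ising partition function and expectation in field $h$.

Take $N=2^k$. The law of $(\sigma_1,\dots,\sigma_{2N})$ is proportional to $\exp(J\sum\sigma_n\sigma_{n+1})$. In the partition function defining $\Phi$, pin the spins at powers of two to $+1$. This changes its logarithm by $O(k)$, and the map $(i,u)\mapsto2^i+u$ identifies the resulting model with $H_k$. Hence

$$\Phi(\lambda,h)=\lim_k2^{-k}\log Z_k(\lambda,h)-2\log(2\cosh J).$$

The function $\Phi$ is convex, and even in $h$. Let $m(\lambda)\ge0$ be its right derivative in $h$ at $0$. Differentiability in $h$ at $0$ is equivalent to $m(\lambda)=0$. By convexity, for every $h>0$,

$$\limsup_k2^{-k}\langle M\rangle_{k,\lambda,0}\le m(\lambda)\le\liminf_k2^{-k}\langle M\rangle_{k,\lambda,h}.\tag{7}$$

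We use three standard consequences of the Griffiths–Ginibre and FKG inequalities [13, Chapter 3].

- For $\lambda,h\ge0$, every product of spins has nonnegative expectation.
- For $h\ge0$, replacing $\lambda$ by any number at least $|\lambda|$, and then pinning further spins to $+1$, can only increase each $\langle\sigma_v\rangle$.
- For $\lambda\ge0$ and $h=0$, the law of $\sigma$ stochastically dominates that of $-\sigma$.

### Part (a)

We use a Peierls argument. Fix $\lambda_1>\frac12\log\frac2{1-3p}$, and let $\lambda\ge\lambda_1$ and $h=0$.

**Dual paths.** The bounded faces of $H_k$ are rectangles. A face between rows $k-j$ and $k-j+1$ has *height* $j\ge1$; its width is that of $2^j$ bottom edges. Form a dual graph from these faces and one *leaf* below each bottom edge.

The dual edges crossing horizontal edges form a binary tree; give them weight $x$. Each face also has at most two sideways edges; give them weight $e^{-2\lambda}$. For a dual path $\gamma$, let $|\gamma|$ be its length and $w(\gamma)$ the product of its edge weights.

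Since $x<1/2$, the self-avoiding tree paths from any dual vertex, including the empty path, have total weight at most

$$1+\sum_{n\ge1}3\cdot2^{n-1}x^n=\frac{1+x}{1-2x}=\frac1{1-3p}.$$

A self-avoiding dual path consists of such tree paths separated by single sideways steps. Since $2e^{-2\lambda_1}/(1-3p)<1$, the resulting geometric series converges. It still converges when every edge weight is multiplied by some fixed $z>1$ close to $1$. Thus there is $\chi<\infty$ such that, for every dual vertex $f$,

$$\sum_{\gamma\text{ self-avoiding from }f}w(\gamma)z^{|\gamma|}\le\chi,\tag{8}$$

uniformly in $k$ and $\lambda\ge\lambda_1$.

**Contours.** Let $Q$ consist of $R$ consecutive free vertices of the bottom row. Let $P_\pm$ be the probability that $\sigma\equiv\pm1$ on $Q$.

Suppose that $\sigma\equiv-1$ on $Q$, and let $D_0$ be the connected cluster of minus spins containing $Q$. Let $D$ be the complement of the component of $H_k\setminus D_0$ that contains the pinned set. Both $D$ and its complement are connected, so the edge boundary of $D$ is a simple cycle in the planar dual.

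This boundary contains a bottom edge on each side of $Q$. It therefore gives a self-avoiding dual path $\gamma$ from a leaf on the left of $Q$ to a leaf on its right. The spins disagree across every edge crossed by $\gamma$.

For a fixed $\gamma$, flipping the spins in $D$ is injective, makes $\sigma\equiv1$ on $Q$, and divides the probability of the configuration by $w(\gamma)$. Hence

$$P_-\le P_+\sum_\gamma w(\gamma).$$

Each such $\gamma$ visits a closed face meeting the vertical line through the first vertex of $Q$. At most two faces of each height meet this line. Visiting height $j$ requires $|\gamma|\ge j$. In particular, all faces of $\gamma$ have width at most $2^{|\gamma|}$, so $R\le|\gamma|2^{|\gamma|}\le4^{|\gamma|}$.

Split $\gamma$ at a face meeting the line and apply (8) to both halves. This gives

$$\sum_\gamma w(\gamma)\le2\chi^2\sum_{j\ge1}z^{-\max(j,\,\log_4R)}.$$

Fix $R$ so large that the right side is at most $1/2$.

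**Magnetization.** Expanding $\prod_{v\in Q}(1+\sigma_v)/2$ shows that $P_+\ge2^{-R}$. The function

$$\#\{v\in Q:\sigma_v=1\}-\mathbf 1\{\sigma\equiv1\text{ on }Q\}$$

is increasing. Comparing its expectations at $\sigma$ and $-\sigma$ gives

$$\sum_{v\in Q}\langle\sigma_v\rangle\ge P_+-P_-\ge2^{-R-1}.$$

Sum this over $\lfloor(2^k-1)/R\rfloor$ disjoint sets $Q$. All other spins have nonnegative mean, so (7) yields

$$m(\lambda)\ge c_0:=2^{-R-1}/R>0\qquad\text{for all }\lambda\ge\lambda_1.\tag{9}$$

This proves (a).

### Part (b)

Now $x\ge1/2$. For $n>k$, pin to $+1$ the rows $i\le n-k$ of $H_n$ and the vertical lines descending from row $n-k$. This pins at most $(k+2)2^{n-k}$ free spins and leaves $2^{n-k}$ independent copies of $H_k$.

Apply the upper bound in (7) and the comparison inequality, and then let $h\downarrow0$. For every real $\lambda$ and every $k$, we obtain

$$m(\lambda)\le2^{-k}\big(k+2+\langle M\rangle_{k,\infty,0}\big).\tag{10}$$

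At $\lambda=\infty$ the spins are constant along vertical lines. They are then indexed by $2^{-k}\mathbb Z\cap[0,1]$, and equal $+1$ at $0$ and $1$. Each dyadic interval of length at least $2^{-k}$ contributes a factor $x$ if its endpoint spins disagree. This is the hierarchical small-world Ising model, whose renormalization recursion and critical value $x=1/2$ are known [14].

Say that a dyadic interval of length $2^{j-k}$ has *level* $j$. Sum over its interior spins, and let $y_j$ be the resulting ratio of weights for unequal and equal endpoint spins. Then

$$y_0=x,\qquad y_{j+1}=\frac{2xy_j}{1+y_j^2}.$$

We claim that $\sum_jy_j^2=\infty$. Otherwise $y_k=x(2x)^k\prod_{j<k}(1+y_j^2)^{-1}$ would be bounded away from $0$, a contradiction.

Let $m_{k,j}$ be the average, over intervals of level $j$, of $\langle(a+b)/2\rangle$, where $a,b$ are the endpoint spins. Given the endpoint spins $a,b$ of an interval of level $j+1$, its midpoint spin has mean

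$$\frac{a+b}2\cdot\frac{1-y_j^2}{1+y_j^2}.$$

Averaging over the two halves of the interval gives $m_{k,j}=m_{k,j+1}/(1+y_j^2)$. Since $m_{k,k}=1$,

$$m_{k,j}=\prod_{i=j}^{k-1}(1+y_i^2)^{-1}\longrightarrow0\qquad(k\to\infty,\ j\text{ fixed}).$$

The free spins in row $k-j$ have total mean $2^{k-j}m_{k,j}-1$. By dominated convergence,

$$2^{-k}\langle M\rangle_{k,\infty,0}\le\sum_{j<k}2^{-j}m_{k,j}\longrightarrow0 .$$

By (10), $m(\lambda)=0$. This proves (b).

### Part (c)

Fix $p<1/3$, take $\lambda_1$ as in part (a), and let $\lambda_0>\lambda_1$. Let $(\eta_n)$ be the one-dimensional Ising model with coupling $J$ and field $-1$. It is a stationary two-state Markov chain with positive transition probabilities. Hence $X_n=(\eta_{n-1},\eta_n)$ is a four-state strong Doeblin chain, with $n_0=2$. Put

$$F(X_n,X_{2n})=\lambda_0\eta_n\eta_{2n}+\eta_{2n-1}+\eta_{2n}.$$

Up to bounded factors, the law of $(\eta_1,\dots,\eta_{2N})$ is that of $(\sigma_1,\dots,\sigma_{2N})$ tilted by $\exp(-\sum\sigma_n)$. Therefore

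$$\Lambda(t)=\Phi(t\lambda_0,\,t-1)-\Phi(0,-1).$$

By (9), $\Phi(\lambda,h)\ge\Phi(\lambda,0)+c_0|h|$ for $\lambda\ge\lambda_1$. Together with the convexity of $\Phi(\cdot,0)$, this gives, for small $s>0$,

$$\Lambda(1+s)+\Lambda(1-s)-2\Lambda(1)\ge2c_0s .$$

Thus $\Lambda'(1+)-\Lambda'(1-)\ge2c_0$. By Theorem 1, the rate function is $I(u)=u-\Lambda(1)$ on the interval $[\Lambda'(1-),\Lambda'(1+)]$. ∎
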